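\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rqe}[thm]{Remark}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\ZZ{\mathbb Z}\def\RR{\mathbb R}
\def\cZ{\mathcal Z}\def\cN{\mathcal N}\def\cL{\mathcal L}\def\cF{\mathcal F}\def\cA{\mathcal A}
\def\one{\mathbf 1}\def\eps{\varepsilon}\def\tr{\mathsf t}\def\dd{\mathfrak d}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title[Central limit theorems for additive functionals of RWRS]{Central limit theorems in distribution for additive functionals of random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walk in random scenery; functional central limit theorem; local time; martingale; infinite measure}

\begin{document}

\begin{abstract}
Let $Z$ be a random walk in random scenery and $f$ an observable with zero sum. P\`ene proved that the moments of $n^{-1/8}\sum_{k<n}f(Z_k)$ converge, which left the convergence in distribution open. We prove functional convergence in distribution, together with convergence of all moments, assuming only finite variances, and more generally for sceneries of any stable index $\beta\in(1,2]$. For square summable $f$, the result holds if and only if the Green--Kubo variance is finite. We also show, with no moment assumption, that a limit law for the number of zeros of a recurrent $Z$ implies a central limit theorem. We apply this to the critical index $\beta=1$.
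\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model and some earlier results}
Let $X=(X_k)_{k\ge1}$ (the steps) and $\xi=(\xi_y)_{y\in\ZZ^\nu}$ (the scenery) be independent families of i.i.d.\ random variables, with values in $\ZZ^\nu$ and $\ZZ$ respectively. Our standing assumption is that neither $X_1$ nor $\xi_0$ is almost surely constant and that the support of $\xi_0$ generates $\ZZ$. Put $S_n=X_1+\dots+X_n$ and $N_n(y)=\#\{0\le k<n:S_k=y\}$. The random walk in random scenery (RWRS) is
\[
Z_n=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_y N_n(y)\xi_y .
\]
We call it \emph{recurrent} if it almost surely vanishes infinitely often. This holds whenever $\xi_0$ is integrable and centered, since $(\xi_{S_k})_k$ is stationary and ergodic \cite{Ka,At}. Let $\varphi$ be the characteristic function of $\xi_0$, and let $d\ge1$ be the integer such that $\{|\varphi|=1\}=\frac{2\pi}d\ZZ$.

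For $\beta\in[1,2]$, we say that $(H_\beta)$ holds if
\[
1-\varphi(u)\sim|u|^\beta(A_1+iA_2\operatorname{sgn}u)\quad(u\to0),\qquad A_1>0,\quad A_2=0\text{ if }\beta\in\{1,2\},
\]
if the support of $X_1$ generates $\ZZ^\nu$, and if we are in one of the following cases, which also define a sequence $a_n$.
\begin{itemize}
\item[(a)] $\nu=1$ and $n^{-1/\alpha}S_n$ converges to a nondegenerate stable law of index $\alpha\in(1,2]$. Then $a_n=n^{1-\frac1\alpha+\frac1{\alpha\beta}}$.
\item[(b)] Either $\alpha=\nu=1$ and $S_n/n$ converges to a symmetric Cauchy law, or $\alpha=\nu=2$ and $X_1$ is centered and square integrable. Then $a_n=n^{1/\beta}(1+\log n)^{1-1/\beta}$.
\item[(c)] $S$ is transient. Then $a_n=n^{1/\beta}$.
\end{itemize}
We write $\delta\in[1/\beta,1]$ for the index of regular variation of $a_n$, and $b_n=n/a_n$. If $\beta>1$, then $\xi_0$ is centered, $\delta<1$, and the finite-dimensional distributions of $(Z_{\fl{nt}}/a_n)_t$ converge to those of a c\`adl\`ag process $\Delta$. Moreover, writing $\Rightarrow$ for convergence in distribution,
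\begin{equation}\label{known}
a_n^{-\beta}\sum_yN_n(y)^\beta\Rightarrow V,\qquad \EE[e^{i\Delta_t}]=\EE\big[e^{-t^{\delta\beta}V(A_1+iA_2)}\big].
\end{equation}
In case (a), due to Kesten and Spitzer \cite{KS} and Borodin \cite{Bo1}, $V=\int L_1(x)^\beta dx$, where $L$ is the local time of the L\'evy process $U$ which is the scaling limit of $S$. In cases (b) \cite{Bol,DU,CGP} and (c) \cite{Bo2}, $V$ is a positive constant and $\Delta$ is a stable L\'evy process. For $\beta=1$ the first half of \eqref{known} is trivial, with $V=1$.

We study the additive functionals and the number of zeros of $Z$:
\[
\cZ_n(f)=\sum_{k=0}^{n-1}f(Z_k)\quad(f:\ZZ\to\RR),\qquad \cN_n=\cZ_n(\one_0).
\]
The closest earlier results concern case (a) with $\alpha=\beta=2$, where $b_n=n^{1/4}$, and they assume that $X_1$ has moments of all orders. Castell, Guillotin-Plantard, P\`ene and Schapira \cite{CGPS2} constructed a jointly continuous local time of $\Delta$, whose value at level $0$ we denote by $\cL_t$, and proved that the moments of $n^{-1/4}\cN_n$ converge to those of $\cL_1$. P\`ene \cite{Pe} deduced convergence in distribution from a bound on these moments. She also proved a second order result \cite[Theorem 5]{Pe}: if $\xi_0$ has a moment of order larger than $2$, if $\sum_a(1+|a|)|f(a)|<\infty$ and if $\sum_af(a)=0$, then the moments of $n^{-1/8}\cZ_n(f)$ converge to those of a centered Gaussian variable with random variance $\sigma_f^2\cL_1$, where
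\begin{equation}\label{GK}
\sigma_f^2=\sum_{k\in\ZZ}\sum_{a,b\in\ZZ}f(a)f(b)\PP(Z_{|k|}=a-b).
\end{equation}
(Our $\Delta$ includes the standard deviation $\sigma_\xi$ of $\xi_0$, so $\cL_1$ is the variable $\sigma_\xi^{-1}\cL_1(0)$ of \cite{Pe}.) As she observes, her bound does not give Carleman's condition for this limit, so convergence in distribution does not follow. To our knowledge it has remained open. Such limit laws are known for random walks and Markov chains \cite{Do,Ke}, for some $\ZZ^\nu$-extensions of dynamical systems \cite{PT}, and for fractional Brownian motion (see \cite{JNNP} and its references).

\subsection{Main results}
For $f\in\ell^2(\ZZ)$ we write $f(z)=\frac1{2\pi}\int_{-\pi}^\pi\hat f(\theta)e^{i\theta z}d\theta$, and we define
\begin{equation}\label{sigma}
\sigma_f^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat f|^2h\,d\theta,\qquad h(\theta)=1+2\sum_{k\ge1}\EE[\cos(\theta Z_k)] .
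\end{equation}
We will see that $0<h<\infty$ outside $\frac{2\pi}d\ZZ$, so that $\sigma_f>0$ unless $f=0$. We will also see that \eqref{sigma} extends \eqref{GK} (Remark~\ref{rGK}). Under $(H_\beta)$ we set
\[
\ell(\theta)=\min\{n\ge1:a_n|\theta|\ge1\},\qquad \|f\|_*^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat f|^2\ell\,d\theta .
\]
For $\beta>1$, the local time of $\Delta$ at $0$ is
\begin{equation}\label{defL}
\cL_t=\lim_{\eps\to0}\cL_t^\eps,\qquad \cL_t^\eps=\int_0^tK_\eps(\Delta_s)ds,\qquad K_\eps(x)=\eps^{-1}(1-|x|/\eps)_+ .
\end{equation}
The limit exists by Lemma~\ref{LT}. Below, $W$ is a standard Brownian motion independent of the other limiting objects.

\begin{thm}\label{main}
Assume $(H_\beta)$ with $\beta\in(1,2]$, and let $f\in\ell^2(\ZZ)$ satisfy $\|f\|_*<\infty$. Then $\sigma_f<\infty$ and
\[
\Big(\frac{\cN_{\fl{nt}}}{b_n},\frac{\cZ_{\fl{nt}}(f)}{\sqrt{b_n}}\Big)_{t\ge0}\Rightarrow\big(\cL_t,\sigma_fW(\cL_t)\big)_{t\ge0}
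\]
in the Skorokhod space, jointly with the finite-dimensional convergence of $(Z_{\fl{nt}}/a_n)_t$ to $\Delta$. All joint moments of the left-hand side converge. Moreover $\cZ_n(f)/\sqrt{\cN_n}\Rightarrow\sigma_fW(1)$.
\end{thm}

The condition on $f$ cannot be weakened.

\begin{thm}\label{nec}
Assume $(H_\beta)$ with $\beta\in(1,2]$, and let $f\in\ell^2(\ZZ)$ satisfy $\|f\|_*=\infty$. Then $\sigma_f=\infty$ and $|\cZ_n(f)|/\sqrt{b_n}\to\infty$ in probability.
\end{thm}

In particular, take $\alpha=\beta=2$ in (a), which only asks that $X_1$ and $\xi_0$ be centered with finite variance. Then, for $f\in\ell^2(\ZZ)$,
\[
n^{-1/8}\cZ_n(f)\text{ converges in distribution}\iff\int_{-\pi}^\pi|\hat f(\theta)|^2|\theta|^{-4/3}d\theta<\infty .
\]
Since $\|\one_a-\one_0\|_*\le C|a|^{1/6}$, it suffices that $\sum_a|a|^{1/6}|f(a)|<\infty$ and $\sum_af(a)=0$. The exponent $1/6$ is optimal: for $f(a)=\operatorname{sgn}(a)|a|^{-7/6}\one_{a\ne0}$ we have $|\hat f(\theta)|\sim c|\theta|^{1/6}$, and the integral diverges.

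The next result uses no moment or regularity assumption. We write $\nabla g(z)=g(z+1)-g(z)$. Every $f$ with $\sum_a|a|^{1/2}|f(a)|<\infty$ and $\sum_af(a)=0$ equals $\nabla g$ for some $g\in\ell^2(\ZZ)$.

\begin{thm}\label{univ}
Let $Z$ be any recurrent RWRS, with zeros $0=\tau_0<\tau_1<\cdots$, and let $f=\nabla g$ with $g\in\ell^2(\ZZ)$. Then $\sigma_f<\infty$ and $(n^{-1/2}\cZ_{\tau_{\fl{nt}}}(f))_t\Rightarrow\sigma_fW$. Moreover, if $k_n,c_n\to\infty$ and $\cN_{k_n}/c_n$ converges in distribution to a finite random variable $\cL$, then
\[
\big(\cN_{k_n}/c_n,\ \cZ_{k_n}(f)/\sqrt{c_n}\big)\Rightarrow(\cL,\sigma_fW(\cL)).
\]
\end{thm}

We apply it to the critical index $\beta=1$, for which the scaling limit has no local time. Here we only treat gradients, at a fixed time.

\begin{thm}\label{cauchy}
Assume $(H_1)$, and let $f=\nabla g$ with $g\in\ell^2(\ZZ)$. Then
\[
\big(\cN_n/\log n,\ \cZ_n(f)/\sqrt{\log n}\big)\Rightarrow(\cL,\sigma_fW(\cL)),
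\]
where $\cL$ is exponentially distributed with mean $1/(\pi A_1)$.
\end{thm}

We do not compute moments. Given the scenery, $(S_n,Z_n)$ is a Markov chain, and we approximate $\cZ_n(f)$ by a martingale through the Poisson equation, in the tradition of \cite{PSV,GL}. This requires the decay of the characteristic function of $Z_n$ given $(\xi,S_n)$. We obtain it by permuting pieces of the walk, a variant of the ``peaks'' of \cite{CGPS1}. A stationarity argument (Lemma~\ref{infl}), combined with McLeish's product \cite{McL}, shows that the martingale becomes independent of its clock. A maximal inequality (Proposition~\ref{maxi}) then gives tightness, the moments and the optimal class of observables. We also borrow the forward--backward decomposition of Lyons and Zheng \cite{LZ}, a stopping argument of Garsia \cite{Ga}, and P\`ene's use of the $\ZZ$-extension \cite[Section 3]{Pe}.

Section~\ref{sFourier} contains the Fourier estimates. Theorems \ref{univ}, \ref{main}, \ref{nec} and \ref{cauchy} are proved, in this order, in Sections \ref{sUniv} to \ref{sCauchy}. The technical proof of the decay estimate is postponed to Appendix~\ref{app}.

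\section{Estimates for exponential sums}\label{sFourier}

Constants $c,C>0$ may depend on the laws of $X_1$ and $\xi_0$ and on the exponents $p,q$. Let $\mu$ be the law of $\xi$, and let
\[
(\tr_x\omega)_y=\omega_{x+y},\qquad \eta_n=\tr_{S_n}\xi,\qquad \cF_n=\sigma(\xi,X_1,\dots,X_n).
\]
The variable $\eta_n$ has law $\mu$ and is independent of $X$. Hence $T(\xi,X)=(\eta_1,(X_{k+1})_{k\ge1})$ preserves $\PP$. The chain $Y_n=(\eta_n,Z_n)$ satisfies $Y_{n+1}=T_{X_{n+1}}Y_n$, where $T_x(\omega,z)=(\tr_x\omega,z+\omega_0)$. Each $T_x$ is a bijection preserving the product of $\mu$ and counting measure. Our starting point is a bound for the $\frac{2\pi}d$-periodic function
\[
\rho_n(\theta)=\big|\EE[e^{i\theta Z_n}\mid\xi,S_n]\big| .
\]

\begin{prop}\label{decay}
Let $q>0$.
\begin{itemize}
\item[(i)] $\EE[\rho_n(\theta)]=O(n^{-q})$, uniformly on compact subsets of $\RR\setminus\frac{2\pi}d\ZZ$.
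\item[(ii)] Under $(H_\beta)$ with $\beta\in[1,2]$, $\EE[\rho_n(\theta)]\le C(1+n/\ell(\theta))^{-q}$ for $n\ge0$ and $0<|\theta|\le\pi/d$.
\end{itemize}
\end{prop}

Since $\rho_n\le1$, the same bounds hold for $\|\rho_n(\theta)\|_p$, for every finite $p$. Under $(H_\beta)$, the sequence $a_n$ increases, $a_n/n$ does not increase and $a_1=1$. It follows that $a_n|\theta|\le\pi(1+n/\ell(\theta))$ for $0<|\theta|\le\pi$. Fourier inversion and (ii) therefore give, for $n\ge1$,
\begin{equation}\label{Xi}
\Xi_n:=\sup_z\PP(Z_n=z\mid\xi,S_n)\le\frac1{2\pi}\int_{-\pi}^\pi\rho_n\,d\theta,\qquad \|\Xi_n\|_p\le \frac C{a_n}.
\end{equation}

For $\theta\notin\frac{2\pi}d\ZZ$, (i) allows us to define, in every $L^p$,
\[
v_\theta(\xi)=\sum_{n\ge0}\EE[e^{i\theta Z_n}\mid\xi],\qquad m_\theta=e^{i\theta\xi_0}v_\theta(\eta_1)-v_\theta(\xi)+1 .
\]
By the Markov property, $\EE[m_\theta\mid\xi]=0$. Thus $M_n(\theta)=\sum_{k<n}e^{i\theta Z_k}\,m_\theta\circ T^k$ is an $(\cF_n)$-martingale, and
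\begin{equation}\label{mart}
\cA_n(\theta):=\sum_{k<n}e^{i\theta Z_k}=M_n(\theta)+v_\theta(\xi)-e^{i\theta Z_n}v_\theta(\eta_n).
\end{equation}
Computing $\EE|\cA_n(\theta)|^2$ from both expressions, we get
\begin{equation}\label{hlim}
h(\theta)=\lim_n n^{-1}\EE|\cA_n(\theta)|^2=\EE|m_\theta|^2 .
\end{equation}

Fix two distinct points $x,x'$ of the support of $X_1$. The translation $\tr_{x-x'}$ is ergodic for $\mu$. If $m_\theta$ vanished, then $v_\theta\circ\tr_x=v_\theta\circ\tr_{x'}$, so $v_\theta$ would be a constant $v$ with $e^{i\theta\xi_0}v=v-1$. This would force $|\varphi(\theta)|=1$. Hence $h(\theta)>0$.

We next write gradients as coboundaries. Put $\partial_x\phi=\phi\circ T_x-\phi$.

\begin{lem}\label{cob}
There are finitely many functions $\psi_j,\psi'_j\in\bigcap_{p<\infty}L^p(\mu)$ such that, for every $g:\ZZ\to\mathbb C$,
\[
\nabla g=\partial_x\phi+\partial_{x'}\phi',\qquad \phi(\omega,z)=\sum_j\psi_j(\omega)g(z+j),\quad\phi'(\omega,z)=\sum_j\psi'_j(\omega)g(z+j).
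\]
\end{lem}
\begin{proof}
The support of $\xi_0$ generates $\ZZ$, so it suffices to represent $g(z+s)-g(z)$ for $s$ in this support. For any $F$, the function $F^\sharp(\omega,z)=F(\tr_{x-x'}\omega,z)$ satisfies $F^\sharp\circ T_{x'}=F\circ T_x$, whence
\begin{equation}\label{sharp}
F^\sharp-F=\partial_xF-\partial_{x'}F^\sharp .
\end{equation}
The variable $H(\omega)=\min\{j\ge0:\omega_{j(x-x')}=s\}$ is geometric, and $r=1+H\circ\tr_{x-x'}-H$ vanishes unless $\omega_0=s$. Therefore
\begin{align*}
g(z+s)-g(z)={}&(1-r(\omega))g(z+s)+(r(\tr_{-x}\omega)-1)g(z)\\
&+\big[r(\omega)g(z+\omega_0)-r(\tr_{-x}\omega)g(z)\big].
\end{align*}
The first line of the right-hand side is $F^\sharp-F$ for $F=H(\tr_{-x}\omega)g(z)-H(\omega)g(z+s)$. The bracket is $\partial_x$ applied to $r(\tr_{-x}\omega)g(z)$.
\end{proof}

The variables $\epsilon_k=1-\one_{\{X_k=x\}}/\PP(X_1=x)$ are bounded and centered. The difference $\phi(T_xY_k)-\phi(Y_{k+1})$ vanishes when $\epsilon_{k+1}\ne1$, so it is unchanged on multiplication by $\epsilon_{k+1}$. Summing over $k$ gives
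\begin{equation}\label{fb}
\sum_{k<n}\partial_x\phi(Y_k)=\sum_{k=0}^{n-1}\epsilon_{k+1}\phi(T_xY_k)-\sum_{k=1}^n\epsilon_k\phi(Y_k)+\phi(Y_n)-\phi(Y_0),
\end{equation}
and likewise for $x'$.

\begin{lem}\label{expo}
Let $p\ge2$, $n\ge1$ and $0<|\theta|\le\pi$. Then $\|\cA_n(\theta)\|_p^2\le Cn\theta^{-2}$. Under $(H_\beta)$, $\|\cA_n(\theta)\|_p^2\le Cn\ell(\theta)$.
\end{lem}
\begin{proof}
By the Burkholder and Minkowski inequalities, martingale differences $e_k$ satisfy $\|\sum e_k\|_p^2\le C\sum\|e_k\|_p^2$.

Apply Lemma~\ref{cob} to $g(z)=e^{i\theta z}$. Then $\phi(\omega,z)=\psi(\omega)e^{i\theta z}$, with $\|\psi\|_p\le C$ uniformly in $\theta$. The first sum on the right of \eqref{fb} is a martingale. The second has the same modulus as $\sum_{k=1}^n\epsilon_k\psi(\eta_k)e^{i\theta(Z_k-Z_n)}$. This is a martingale when read backwards, because $\eta_k$ and $Z_n-Z_k$ are functions of $(\eta_n,X_{k+1},\dots,X_n)$, which is independent of $X_k$. The same applies to $\phi'$. Hence $|e^{i\theta}-1|\,\|\cA_n(\theta)\|_p\le C\sqrt n$.

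The second bound follows from the first if $|\theta|>\pi/d$, and it is trivial if $n\le\ell=\ell(\theta)$. In the remaining case, Proposition~\ref{decay}(ii) gives $\|v_\theta\|_p\le C\ell$. By \eqref{mart}, an increment of $M(\theta)$ over at most $\ell$ steps then has $L^p$ norm at most $C\ell$. Cutting $[0,n)$ into at most $2n/\ell$ such blocks gives $\|M_n(\theta)\|_p^2\le Cn\ell$, and \eqref{mart} concludes.
\end{proof}

By \eqref{hlim} and Lemma~\ref{expo},
\begin{equation}\label{sigbound}
\sigma_{\nabla g}\le C\|g\|_{\ell^2},\qquad\text{and}\qquad\sigma_f\le C\|f\|_*\ \text{ under }(H_\beta).
\end{equation}

\begin{rqe}\label{rGK}
For the observables of Theorems \ref{main} and \ref{univ}, Lemma~\ref{expo} and dominated convergence give
\[
\sigma_f^2=\lim_n\frac1{2\pi n}\int_{-\pi}^\pi|\hat f|^2\,\EE|\cA_n|^2d\theta=\lim_n\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\sum_{a,b}f(a)f(b)\PP(Z_{|k|}=a-b).
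\]
So \eqref{sigma} is the Ces\`aro sum of \eqref{GK}, and it agrees with the variance of \cite{Pe}.
\end{rqe}

\section{Central limit theorem without moments: Proof of Theorem~\ref{univ}}\label{sUniv}

In this section $Z$ is any recurrent RWRS. The map $\widetilde T(\xi,X,z)=(T(\xi,X),z+\xi_0)$ preserves the product $\widetilde\PP$ of $\PP$ and counting measure. We write $|\cdot|_2$ for the norm of $L^2(\widetilde\PP)$. Functions of $(\omega,z)$ are regarded as functions of $(\xi,X,z)$. The following lemma is in \cite[Section 3]{Pe} under the assumptions of that paper.

\begin{lem}
$\widetilde T$ is conservative and ergodic.
\end{lem}
\begin{proof}
Each level has finite measure, and almost every point returns to its level. So $\widetilde T$ is conservative. Let $E$ be an invariant set and $\chi(\omega,z)=\PP((\omega,X,z)\in E)$. By L\'evy's zero-one law, $\chi\circ\widetilde T^n\to\one_E$ almost everywhere. By Poincar\'e recurrence, $\liminf_n|\chi\circ\widetilde T^n-\chi|=0$ almost everywhere. Thus $\one_E=\chi$, and invariance gives $\partial_x\chi=\partial_{x'}\chi=0$. By \eqref{sharp}, $\chi^\sharp=\chi$, so $\chi$ depends only on $z$. Finally $\chi(z+s)=\chi(z)$ for all $s$ in the support of $\xi_0$, so $\chi$ is constant.
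\end{proof}

We use three standard consequences \cite[Chapters 1 and 2]{Aa}. The induced map $T^{\tau_1}$ preserves $\PP$ and is ergodic. Kac's formula holds:
\begin{equation}\label{kac}
\EE\sum_{k<\tau_N}G\circ\widetilde T^k(\xi,X,0)=N\int G\,d\widetilde\PP\qquad(G\ge0).
\end{equation}
By Hopf's ratio theorem, $\cZ_n(\one_z)/\cN_n\to1$ almost surely for every $z$. Since $\sum_z\cZ_n(\one_z)=n$ and $|\cN_n\circ T-\cZ_n(\one_{Z_1})|\le1$, this implies
\begin{equation}\label{hopf}
\cN_n/n\to0\quad\text{and}\quad(\cN_n\circ T)/\cN_n\to1\qquad\text{almost surely.}
\end{equation}

\begin{lem}\label{maxret}
For $g\in\ell^2(\ZZ)$ and $N\ge1$, $\big\|\max_{k\le\tau_N}|\cZ_k(\nabla g)|\big\|_2\le C\sqrt N\|g\|_{\ell^2}$.
\end{lem}
\begin{proof}
In Lemma~\ref{cob} we have $|\phi|_2+|\phi'|_2\le C\|g\|_{\ell^2}$. So it suffices to bound by $C\sqrt N|\phi|_2$ the $L^2$ norm of the maximum over $n\le\tau_N$ of each term on the right of \eqref{fb}. For the first sum, use Doob's inequality and \eqref{kac}. For the boundary terms, use \eqref{kac} and $\max_{n\le\tau_N}\phi(Y_n)^2\le\sum_{n<\tau_{N+1}}\phi(Y_n)^2$.

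For the second sum we reverse time. Let $Y_0^*=(\xi,0)$ and $Y^*_{j+1}=T_{X_{j+1}}^{-1}Y_j^*$, and let $\tau_N^*$ be the time of the $N$-th return of $Y^*$ to level $0$. For a word $(x_1,\dots,x_n)$, consider the points of level $0$ whose orbit along this word makes its $N$-th return at time $n$. The measure preserving map $T_{x_n}\cdots T_{x_1}$ sends this set onto the corresponding set for $Y^*$ and the reversed word. Hence $(Y_{\tau_N};X_{\tau_N},\dots,X_1)$ has the law of $(Y_0^*;X_1,\dots,X_{\tau_N^*})$. Under this identification, each partial sum $\sum_{k=1}^n\epsilon_k\phi(Y_k)$ with $n\le\tau_N$ is a difference of two values of the martingale $\big(\sum_{j<m\wedge\tau_N^*}\epsilon_{j+1}\phi(Y_j^*)\big)_m$. The expected quadratic variation of this martingale is $C\,\EE\sum_{k=1}^{\tau_N}\phi(Y_k)^2=CN|\phi|_2^2$, and Doob's inequality applies again.
\end{proof}

The next lemma says that the steps taken near level $0$ have little influence on an almost invariant variable. Set $\dd_k(F)=\EE[F\mid\cF_{k+1}]-\EE[F\mid\cF_k]$.

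\begin{lem}\label{infl}
Let $F_n$ be functions of $(\xi,X)$ with $|F_n|\le1$ and $\|F_n\circ T-F_n\|_2\to0$. Then, for every integer $R\ge 0$,
\[
e_n:=\sum_{k\ge0}\EE\big[|\dd_k(F_n)|^2\one_{\{|Z_k|\le R\}}\big]\to0 .
\]
\end{lem}
\begin{proof}
We have $\dd_k(F)\circ T^j=\dd_{k+j}(F\circ T^j)$ and $Z_k\circ T^j=Z_{k+j}-Z_j$. So, for every $j$,
\begin{align*}
e_n&=\sum_{k\ge j}\EE\big[|\dd_k(F_n\circ T^j)|^2\one_{\{|Z_k-Z_j|\le R\}}\big]\\
&\le2\|F_n\circ T^j-F_n\|_2^2+2\sum_{k\ge0}\EE\big[|\dd_k(F_n)|^2\one_{\{|Z_k-Z_j|\le R\}}\big].
\end{align*}
Average over $j<m$. At most $(2R+1)\max_z\cZ_m(\one_z)$ of these indices satisfy $|Z_k-Z_j|\le R$. By Burkholder's inequality in $L^4$, $\|\sum_k|\dd_k(F_n)|^2\|_2\le C$. Therefore
\[
\limsup_ne_n\le C(2R+1)\,m^{-1}\big\|\max_z\cZ_m(\one_z)\big\|_2 .
\]
This tends to $0$ as $m\to\infty$, because $\EE\sum_z\cZ_m(\one_z)^2\le2m\,\EE[\cN_m]=o(m^2)$ by \eqref{hopf}.
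\end{proof}

\begin{prop}\label{indep}
Let $f=\nabla g$ with $g\in\ell^2(\ZZ)$, let $c_n\to\infty$, and set $W_n(t)=c_n^{-1/2}\cZ_{\tau_{\fl{c_nt}}}(f)$. Let $\Theta_n$ be random vectors, functions of $(\xi,X)$, such that $\Theta_n\Rightarrow\Theta$ and $\Theta_n\circ T-\Theta_n\to0$ in probability. Then $(\Theta_n,W_n)\Rightarrow(\Theta,\sigma_fW)$, with $W$ independent of $\Theta$.
\end{prop}
\begin{proof}
\emph{Reduction to a martingale.} By Lemma~\ref{maxret}, \eqref{sigbound} and the usual approximation theorem \cite[Theorem 3.2]{Bi}, we may assume that $\hat g$ vanishes near $\frac{2\pi}d\ZZ$. Define the real functions
\[
u(\xi,z)=\frac1{2\pi}\int_{-\pi}^\pi\hat f(\theta)v_\theta(\xi)e^{i\theta z}d\theta,\qquad D(\xi,X_1,z)=\frac1{2\pi}\int_{-\pi}^\pi\hat f(\theta)m_\theta e^{i\theta z}d\theta .
\]
By Parseval's identity, Proposition~\ref{decay}(i) and \eqref{hlim}, we have $|u|_2<\infty$ and $|D|_2=\sigma_f$. The mean of $D$ with respect to $X_1$ is zero. With $D_k=D(\eta_k,X_{k+1},Z_k)$, formula \eqref{mart} gives
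\[
\cZ_n(f)=\sum_{k<n}D_k+u(Y_0)-u(Y_n).
\]
The sequence $(u(Y_{\tau_j}))_j$ is stationary and square integrable, so $N^{-1/2}\max_{j\le N}|u(Y_{\tau_j})|\to0$ in probability. We may thus replace $W_n(t)$ by $c_n^{-1/2}\sum_{k<\tau_{\fl{c_nt}}}D_k$.

We prove the result for this process, with limit $|D|_2W$, for every real $D(\xi,X_1,z)$ in $L^2(\widetilde\PP)$ which is centered in $X_1$. Doob's inequality and \eqref{kac} give $\EE\max_{n\le\tau_N}|\sum_{k<n}D_k|^2\le4N|D|_2^2$. After truncating and recentering, we may therefore assume that $D$ is bounded and vanishes for $|z|>R$. The sums $\sum_{\tau_j\le k<\tau_{j+1}}D_k$ are stationary ergodic martingale differences with variance $|D|_2^2$. The invariance principle for such sequences \cite[Section 18]{Bi} gives $W_n\Rightarrow|D|_2W$.

\emph{Independence.} Let $\lambda$ be a real step function with compact support, and set $Q=|D|_2^2\int_0^\infty\lambda^2$. Let $F_n=e^{i\langle s,\Theta_n\rangle}$ for a fixed vector $s$. It remains to show that
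\begin{equation}\label{goal}
\EE\big[F_ne^{i\int\lambda\,dW_n+Q/2}\big]-\EE[F_n]\to0 .
\end{equation}
We have $\int\lambda\,dW_n=\sum_k\zeta_k$ with $\zeta_k=c_n^{-1/2}\lambda(\cN_{k+1}/c_n)D_k$. These are martingale differences, since $\cN_{k+1}$ is $\cF_k$-measurable. They are $O(c_n^{-1/2})$ uniformly. By the ergodic theorem for $T^{\tau_1}$ and \eqref{kac}, $\sum_k\zeta_k^2\to Q$ almost surely. Consider the martingale
\[
\Pi_k=\prod_{j<k}\Big(1+i\zeta_j\one_{\{\sum_{l<j}\zeta_l^2\le Q+1\}}\Big).
\]
For large $n$, $|\Pi_k|^2\le e^{Q+2}$ for all $k$. Since $1+it=\exp(it+t^2/2+O(|t|^3))$, the difference $\Pi_\infty-e^{i\int\lambda\,dW_n+Q/2}$ tends to $0$ in probability, and hence in $L^1$. Finally, $\Pi_{k+1}=\Pi_k$ unless $|Z_k|\le R$. By the Cauchy--Schwarz inequality and Lemma~\ref{infl},
\[
\big|\EE[F_n\Pi_\infty]-\EE[F_n]\big|=\Big|\sum_k\EE[\dd_k(F_n)(\Pi_{k+1}-\Pi_k)]\Big|\le\sqrt{e_n}\,\|\Pi_\infty\|_2\to0 .
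\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
The first assertion follows from \eqref{sigbound} and Proposition~\ref{indep}. For $k\ge1$ we have $\tau_{\cN_k-1}<k\le\tau_{\cN_k}$. The oscillations of $\cZ_\cdot(f)$ on the intervals $[\tau_j,\tau_{j+1}]$ form a stationary sequence, which is square integrable by Lemma~\ref{maxret}. Their maximum over $j\le N$ is thus $o(\sqrt N)$ in probability. Since $\cN_{k_n}/c_n$ is tight,
\begin{equation}\label{clock}
c_n^{-1/2}\cZ_{k_n}(f)-W_n(\cN_{k_n}/c_n)\to0\quad\text{in probability.}
\end{equation}
By \eqref{hopf}, Proposition~\ref{indep} applies to $\Theta_n=\cN_{k_n}/c_n$. We conclude by the continuous mapping theorem.
\end{proof}

\section{Functional central limit theorem: Proof of Theorem~\ref{main}}

In this section and the next, $(H_\beta)$ holds with $\beta>1$. In particular $Z$ is recurrent.

\begin{prop}\label{maxi}
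Let $p\ge2$. For all $f\in\ell^2(\ZZ)$, $m\ge0$ and $n\ge1$,
\[
\Big\|\max_{k\le n}|\cZ_{m+k}(f)-\cZ_m(f)|\Big\|_p\le C\sqrt{b_n}\,\|f\|_* .
\]
\end{prop}
\begin{proof}
With $\eps_0=(1-\delta)/2$ we have $b_k/b_n\le C(k/n)^{\eps_0}$ for $k\le n$. We may assume that $p>2/\eps_0$ and $\|f\|_*=1$.

\emph{A conditional bound.} Let $G_n(z)=\sum_{k<n}f(z+Z_k)$ and $\Gamma_n(\xi)=\sup_z\EE[|G_n(z)|\mid\xi]$. By Parseval's identity and Lemma~\ref{expo} (in $L^{2p}$),
\[
I_n:=\sum_zG_n(z)^2=\frac1{2\pi}\int_{-\pi}^\pi|\hat f|^2|\cA_n|^2d\theta\quad\text{satisfies}\quad\|I_n\|_p\le Cn .
\]
We have $G_{2n}(z)-G_n(z)=(G_n\circ T^n)(z+Z_n)$. Given $(\xi,S_n)$, the variable $Z_n$ is independent of $T^n(\xi,X)$, and its atoms are at most $\Xi_n$. Hence
\[
\Gamma_{2n}\le\Gamma_n+\EE[\Xi_n\cdot I_n\circ T^n\mid\xi]^{1/2}.
\]
By \eqref{Xi}, the last term has $L^p$ norm at most $(\|\Xi_n\|_p\|I_n\|_p)^{1/2}\le C\sqrt{b_n}$. As $\Gamma_1=\|f\|_\infty\le1$, summation gives $\|\Gamma_{2^j}\|_p\le C\sqrt{b_{2^j}}$.

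\emph{Dyadic decomposition.} We may assume that $n=2^J$. Set
\[
B_k=\cZ_{m+k}(f)-\cZ_m(f),\qquad B^*=\max_{k\le n}|B_k|,\qquad\Gamma^*=\sum_{j=0}^J\ \max_{0\le l<2^{J-j}}\Gamma_{2^j}(\eta_{m+l2^j}).
\]
Then $\|\Gamma^*\|_p\le C\sum_{j\le J}2^{(J-j)/p}\sqrt{b_{2^j}}\le C\sqrt{b_n}$. Each interval $[k,n)$ is a disjoint union of dyadic intervals of distinct lengths. Applying the Markov property at their left endpoints, we get
\begin{equation}\label{bmo}
\EE[|B_n-B_k|\mid\cF_{m+k}]\le\EE[\Gamma^*\mid\cF_{m+k}]\qquad(0\le k\le n).
\end{equation}

\emph{Stopping.} For $\lambda>0$, let $\kappa=\min\{k:|B_{k+1}|>\lambda\}$ and $\kappa'=\min\{k:|B_k|>2\lambda\}$. Both are stopping times for $(\cF_{m+k})_k$, because $B_{k+1}$ is $\cF_{m+k}$-measurable. We have $\{\kappa<n\}=\{B^*>\lambda\}$ and $\{\kappa'\le n\}=\{B^*>2\lambda\}$. On the latter event, $\lambda\le|B_n-B_\kappa|+|B_n-B_{\kappa'}|$. So \eqref{bmo} gives
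\[
\lambda\,\PP(B^*>2\lambda)\le2\,\EE\big[\Gamma^*\one_{\{B^*>\lambda\}}\big].
\]
Multiplying by $\lambda^{p-2}$ and integrating, we obtain $\EE[(B^*)^p]\le C\,\EE[\Gamma^*(B^*)^{p-1}]$. Since $B^*$ is bounded, H\"older's inequality gives $\|B^*\|_p\le C\|\Gamma^*\|_p$.
\end{proof}

We need the convergence of the clock. At a fixed time and in the setting of \cite{Pe}, it is contained in Theorem 3 of that paper.

\begin{lem}\label{LT}
For every $t_0$, the limit \eqref{defL} exists in $L^2$ for the uniform norm on $[0,t_0]$. We have $(\cN_{\fl{nt}}/b_n)_t\Rightarrow\cL$, jointly with the finite-dimensional convergence to $\Delta$. Moreover $\cN_n/b_n$ is bounded in every $L^p$, and $\cL_1>0$ almost surely.
\end{lem}
\begin{proof}
Let $R=\lceil\eps a_n\rceil$. The restriction of $K_R$ to $\ZZ$ is a symmetric probability on $[-R,R]$, so $|1-\hat K_R(\theta)|\le2\min(1,R^2\theta^2)$. The function $\ell$ varies regularly at $0$ with index $-1/\delta\in[-2,-1)$. By Karamata's theorem, for large $n$,
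\[
\|\one_0-K_R\|_*^2\le C\ell(1/R)/R\le C\eps^{1/\delta-1}b_n .
\]
Set $\cL_t^{\eps,n}=\int_0^tK_\eps(Z_{\fl{ns}}/a_n)ds$. It differs from $\cZ_{\fl{nt}}(K_R)/b_n$ by at most a deterministic $o(1)$, uniformly in $t\le t_0$. Proposition~\ref{maxi} gives
\begin{equation}\label{approx}
\limsup_n\Big\|\sup_{t\le t_0}\big|\cN_{\fl{nt}}/b_n-\cL_t^{\eps,n}\big|\Big\|_p\le C_{t_0}\,\eps^{(1/\delta-1)/2}.
\end{equation}
Taking $\eps=1$ gives the $L^p$ bound.

The processes $\cL^{\eps,n}$ start from $0$ and are $\eps^{-1}$-Lipschitz. Consider a product of finitely many variables $\cL_t^{\eps,n}$ and of a bounded continuous function of finitely many $Z_{\fl{nt}}/a_n$. Its expectation converges to the corresponding one for $\cL^\eps$ and $\Delta$, by Fubini's theorem and dominated convergence. Hence $\cL^{\eps,n}\Rightarrow\cL^\eps$ for the uniform norm on $[0,t_0]$, jointly for finitely many $\eps$ and with the finite-dimensional convergence to $\Delta$. By \eqref{approx}, $(\cL^\eps)$ is Cauchy as $\eps\to0$, and \cite[Theorem 3.2]{Bi} gives the convergence of $(\cN_{\fl{nt}}/b_n)_t$.

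Finally, among the times $k<n$ spent at a given level, only the last $\fl{\eps b_n}$ can satisfy $\cN_n\circ T^k\le\eps b_n$. By stationarity, for every $r>0$,
\[
n\,\PP(\cN_n\le\eps b_n)\le\eps b_n(2ra_n+1)+\sum_{k<n}\PP(|Z_k|>ra_n).
\]
Thus $\PP(\cL_1<\eps)\le2r\eps+\int_0^1\PP(|\Delta_t|\ge r)dt$. Let $\eps\to0$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $f=\nabla g$ with $g\in\ell^2(\ZZ)$. Given $t_1,\dots,t_r>0$, let $\Theta_n=(Z_{\fl{nt_j}}/a_n,\cN_{\fl{nt_j}}/b_n)_{j\le r}$. It converges in distribution by Lemma~\ref{LT}. By \eqref{hopf} and the identity $Z_k\circ T-Z_k=\xi_{S_k}-\xi_0$, we have $\Theta_n\circ T-\Theta_n\to0$ in probability. Proposition~\ref{indep} with $c_n=b_n$, together with \eqref{clock}, gives the joint finite-dimensional convergence.

For general $f$, define $f_\eps$ by $\hat f_\eps=\hat f\one_{\{\eps<|\theta|\le\pi\}}$. It is the gradient of a square summable function, and $\|f-f_\eps\|_*\to0$. By Proposition~\ref{maxi} and \eqref{sigbound}, the finite-dimensional convergence passes to $f$.

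For tightness, cut $[0,nt_0]$ into blocks of length $\lceil\eps n\rceil$. By Proposition~\ref{maxi}, the probability that $\cZ_\cdot(f)$ oscillates by more than $\lambda\sqrt{b_n}$ on one of these blocks has upper limit $O(\lambda^{-p}\eps^{p(1-\delta)/2-1})$ as $n\to\infty$. For large $p$ this tends to $0$ with $\eps$. The moments converge because of the $L^p$ bounds in Proposition~\ref{maxi} and Lemma~\ref{LT}. The last assertion follows since $\cL_1$ is positive and independent of $W$.
\end{proof}

\section{Optimality: Proof of Theorem~\ref{nec}}

We first compare $h$ with $\ell$. In dimension one, the behaviour of $\sum_n\EE[e^{i\theta Z_n}]$ near $0$ was studied by Guillotin-Plantard and P\`ene \cite{GP}.

\begin{lem}\label{hl}
As $\theta\to0$, $h(\theta)/\ell(\theta)$ has a positive limit.
\end{lem}
\begin{proof}
Both functions are even, and $\theta a_{\ell(\theta)}\to1$ as $\theta\downarrow0$. By Proposition~\ref{decay}(ii), dominated convergence and \eqref{known},
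\[
\frac{h(\theta)}{\ell(\theta)}\to2\operatorname{Re}\int_0^\infty\EE[e^{i\Delta_t}]dt=2\Big(\int_0^\infty e^{-t^{\delta\beta}}dt\Big)\,\EE\big[V^{-\frac1{\delta\beta}}\big]\operatorname{Re}\big[(A_1+iA_2)^{-\frac1{\delta\beta}}\big].
\]
This is positive because $\delta\beta\ge1$ and $A_1>0$. Fubini's theorem applies because $\EE[V^{-1}]<\infty$. Indeed, in case (a), H\"older's inequality gives $V^{-1}\le(2\sup_{[0,1]}|U|)^{\beta-1}$, and $\beta-1<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
Lemma~\ref{hl} gives $\sigma_f=\infty$. Let $f_z=f(z+\cdot)$. Since $\ell(\theta)\le C\theta^{-2}$, Theorem~\ref{main} applies to each $f_z-f_{z'}$. The metric $\varrho(z,z')=\sigma_{f_z-f_{z'}}$ on $\ZZ$ is unbounded, because Fatou's lemma gives
\[
\liminf_m\frac1m\sum_{z=1}^m\varrho(0,z)^2=\liminf_m\frac1{2\pi}\int_{-\pi}^\pi|\hat f|^2h\ \frac1m\sum_{z=1}^m|e^{i\theta z}-1|^2\,d\theta\ge2\sigma_f^2=\infty .
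\]

Suppose that the conclusion fails. Along a subsequence, $\cZ_n(f)/\sqrt{b_n}$ then converges in distribution in $[-\infty,\infty]$ to a law giving mass $p_0>0$ to some bounded interval $(-K,K)$. We use Zweim\"uller's theorem \cite[Theorem 1]{Zw}. It concerns an ergodic nonsingular map and functions $\Phi_n$ with values in a separable metric space, such that the distance between $\Phi_n$ and its composition with the map tends to $0$ in measure. It states that a limit law under one absolutely continuous probability then holds under all of them. We apply it to $\widetilde T$, to $\Phi_n(\xi,X,z)=\arctan(\cZ_n(f_z)/\sqrt{b_n})$ and to the measures $\PP\otimes\delta_z$. This is allowed because $|\Phi_n\circ\widetilde T-\Phi_n|\le2\|f\|_\infty/\sqrt{b_n}$. So, along the subsequence, the events $E_z=\{|\cZ_n(f_z)|<K\sqrt{b_n}\}$ satisfy $\liminf\PP(E_z)\ge p_0$ for every $z$.

Fix an integer $m\ge2/p_0$. For any $R>0$, choose $z_1,\dots,z_m$ at mutual $\varrho$-distance at least $R$. On $E_{z_j}\cap E_{z_k}$ we have $|\cZ_n(f_{z_j}-f_{z_k})|\le2K\sqrt{b_n}$. Bonferroni's inequality and Theorem~\ref{main} give
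\[
1\ge mp_0-m^2\,\PP\big(R|W(\cL_1)|\le2K\big).
\]
Since $\cL_1>0$ almost surely, letting $R\to\infty$ gives $1\ge2$, a contradiction.
\end{proof}

\section{The critical index: Proof of Theorem~\ref{cauchy}}\label{sCauchy}

Assume $(H_1)$, so that $a_n=n$ and $\ell(\theta)=\lceil1/|\theta|\rceil$. Set $c_0=1/(\pi A_1)$ and $\mathcal G_n(\xi)=\EE[\cN_n\mid\xi]$.

\begin{lem}\label{green}
$\mathcal G_n/\log n\to c_0$ in $L^2$.
\end{lem}
\begin{proof}
$Z_k$ belongs to $d\ZZ$ exactly when $d$ divides $k$. Hence
\[
\mathcal G_n=\frac d\pi\operatorname{Re}\int_0^{\pi/d}\sum_{k<n,\ d|k}\EE[e^{i\theta Z_k}\mid\xi]\,d\theta .
\]
Removing $\theta<1/n$ and then dropping the restriction $k<n$ costs $O(1)$ in $L^2$, by Proposition~\ref{decay}(ii). With $k(t,\theta)=d\fl{t/(d\theta)}$ we obtain, up to $O(1)$ in $L^2$,
\[
\mathcal G_n-c_0\log n=\frac1\pi\operatorname{Re}\int_{1/n}^{\pi/d}w_\theta\frac{d\theta}\theta,\qquad w_\theta=\int_0^\infty\big(\EE[e^{i\theta Z_{k(t,\theta)}}\mid\xi]-e^{-A_1t}\big)dt .
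\]
The last integrand has $L^2$ norm at most $C(1+t)^{-2}$. So it suffices to show that $\EE[w_\theta\overline{w_{\theta'}}]\to0$ when $\theta'\to0$ and $\theta/\theta'\to0$. Let $N'$ be the local time of an independent copy $S'$ of $S$, and put $k=k(t,\theta)$ and $k'=k(t',\theta')$. By dominated convergence, we need only check that, for $t,t'\ge0$,
\begin{equation}\label{two}
\EE\prod_y\varphi\big(\theta N_k(y)-\theta'N'_{k'}(y)\big)\to e^{-A_1(t+t')}.
\end{equation}
Since $\PP(S_j=0)=O(j^{-1/2})$, we have $\EE\sum_yN_k(y)^2=O(k^{3/2})$. So the arguments of $\varphi$ in \eqref{two} tend to $0$ uniformly in $y$, in probability. The sum of their moduli lies between $\theta k+\theta'k'-2\theta J$ and $\theta k+\theta'k'$, where $J$ is the time spent by $S$ before $k$ in $\{S'_j:j<k'\}$. In case (c), $\EE[J]\le Ck'$. In cases (a) and (b), this set has radius $O(k'^{1/\alpha})$ in probability, and the limit law of $j^{-1/\alpha}S_j$ has no atom. In all cases $\theta J\to0$ in probability, and \eqref{two} follows.
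\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}]
The argument is of Darling--Kac type. Let $\lambda>0$ and $r=e^{-\lambda/\log n}$. Then
\[
\sum_{k<n}\one_{\{Z_k=0\}}r^{\cN_k}(\cN_n-\cN_k-c_0\log n)=\frac{\cN_n}{1-r}-\frac{r(1-r^{\cN_n})}{(1-r)^2}-c_0\log n\,\frac{1-r^{\cN_n}}{1-r}.
\]
On $\{Z_k=0\}$ we have $\EE[\cN_n-\cN_k\mid\cF_k]=\mathcal G_{n-k}(\eta_k)$. By \eqref{Xi} and Lemma~\ref{green}, the expectation of the left-hand side is at most, in absolute value,
\[
\sum_{k<n}\frac C{k+1}\|\mathcal G_{n-k}-c_0\log n\|_2=o(\log^2n).
\]
Dividing by $\log^2n$, we find $c_0/\lambda-(1-\EE[r^{\cN_n}])(\lambda^{-2}+c_0/\lambda)\to0$, that is, $\EE[r^{\cN_n}]\to1/(1+c_0\lambda)$. So $\cN_n/\log n$ converges to the exponential law with mean $c_0$. In particular $Z$ is recurrent, and Theorem~\ref{univ} applies.
\end{proof}

\appendix
\section{Conditional characteristic functions: Proof of Proposition~\ref{decay}}\label{app}

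For a word $w=(x_1,\dots,x_B)$ of steps, let $N_w(y)=\#\{0\le k<B:x_1+\dots+x_k=y\}$. Let $\iota$ be an involution of the positions $1,\dots,B$, acting on words, and set $\mathcal D_w=N_w-N_{\iota w}$. The words $w$ and $\iota w$ have the same probability and the same sum.

\begin{lem}\label{blocks}
Let $\theta\in\RR$, $\kappa\in(0,1]$, $\gamma\in\{\frac12,1\}$ and $C_0\ge1$. Suppose that a set $G$ of words of length $B$ and a set $\Lambda\subset\ZZ^\nu$ satisfy:
\begin{enumerate}
\item $\PP((X_1,\dots,X_B)\in G)\ge1/C_0$;
\item for $w\in G$, $\mathcal D_w$ vanishes outside $\Lambda$ and $\prod_y|\varphi(\theta\mathcal D_w(y))|\le1-\kappa$;
\item $\sum_{j<m}\PP(S_{jB}\in\Lambda-\Lambda)\le C_0m^{1-\gamma}$ for all $m\ge1$.
\end{enumerate}
Then $\EE[\rho_n(\theta)]\le C(1+\kappa^{1/\gamma}n/B)^{-q}$, where $C$ depends only on $q$ and $C_0$.
\end{lem}
\begin{proof}
Let $m=\fl{n/B}$ and $w_j=(X_{jB+1},\dots,X_{(j+1)B})$ for $0\le j<m$. Condition on $\xi$, on the unordered pairs $\{w_j,\iota w_j\}$ and on the steps after time $mB$. This determines $S_n$ and all the $S_{jB}$. The $w_j$ become independent and uniform on their pairs. Hence
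\[
\EE[\rho_n(\theta)]\le\EE\prod_{j<m}|\cos(\theta u_j/2)|,\qquad u_j=\sum_y\mathcal D_{w_j}(y)\xi_{S_{jB}+y}.
\]
Let $R_m$ be the largest number of indices $j<m$ for which $w_j\in G$ and the sets $S_{jB}+\Lambda$ are pairwise disjoint. Given $X$, the corresponding $u_j$ are independent. Since $|\cos(u/2)|\le(3+\cos u)/4$, assumption (2) gives $\EE[\rho_n(\theta)]\le\EE[e^{-\kappa R_m/4}]$.

Fix $s\ge1$. Let $P_1$ be the number of $j<s$ with $w_j\in G$. Let $P_2$ be the number of ordered pairs $(j,j')\in[0,s)^2$, diagonal included, with $S_{jB}-S_{j'B}\in\Lambda-\Lambda$. By Tur\'an's theorem, a graph with $v$ vertices and mean degree $D$ has an independent set of size at least $v/(D+1)$. So $R_s\ge P_1^2/P_2$. By (1) and the bound $P_1\le s$, we have $\PP(P_1\ge s/(2C_0))\ge1/(2C_0)$. By (3), $\PP(P_2>8C_0^2s^{2-\gamma})\le1/(4C_0)$. Therefore $\PP(R_s\ge cs^\gamma)\ge c$ with $c=1/(32C_0^4)$.

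Successive groups of $s$ blocks are independent, so
\[
\EE[e^{-\kappa R_m/4}]\le e^{-c\kappa s^\gamma/4}+(1-c)^{\fl{m/s}}.
\]
We may assume that $t=\kappa^{1/\gamma}m\ge1$. Take $s=\lceil m/\sqrt t\rceil$. Then $\kappa s^\gamma\ge t^{\gamma/2}$ and $m/s\ge\sqrt t/2$, which proves the lemma.
\end{proof}

To check (3) we use the Kolmogorov--Rogozin inequality \cite[Chapter III]{Pet}. If a real random variable gives mass at most $1-c$ to every closed interval of length $r$, then the sum of $j$ independent copies gives mass at most $C(cj)^{-1/2}$ to every such interval, with an absolute constant $C$.

\begin{proof}[Proof of (i), and of (ii) in case (c)]
Take $B=2$, let $\iota$ exchange the two steps, and set $G=\{(x,x')\}$ and $\Lambda=\{x,x'\}$. Then $\mathcal D_w=\one_x-\one_{x'}$, and (2) holds with $\kappa=1-|\varphi(\theta)|^2$. Some coordinate of $X_1$ is not constant, so (3) holds with $\gamma=1/2$. This proves (i). If $S$ is transient, (3) holds with $\gamma=1$. Moreover $\kappa\ge c|\theta|^\beta\ge c/\ell(\theta)$ for $0<|\theta|\le\pi/d$. This proves (ii) in case (c).
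\end{proof}

\begin{proof}[Proof of (ii) in cases (a) and (b)]
By (i) we may assume that $|\theta|$ is small. Take $B=3l$, with $l$ large and chosen below. Write $w=(w^1,w^2,w^3)$, with three words of length $l$, and let $\iota w=(w^3,w^2,w^1)$. For $0\le k\le l$, let $\Sigma_k^j$ be the first coordinate of the sum of the first $k$ steps of $w^j$. Let $V^j=\sum_yN_{w^j}(y)^\beta$.

For a random word, $l^{-1/\alpha}\max_k|\Sigma^j_k|$ is tight, $l^{-1/\alpha}\Sigma^j_l$ converges to a law with support $\RR$, and $a_l^{-\beta}V^j\Rightarrow V\in(0,\infty)$. Choose $R$ such that, with $r=Rl^{1/\alpha}$, each of the events $\{\max_k|\Sigma_k^j|\le r\}$ and $\{V^j\ge a_l^\beta/R\}$ has probability at least $3/4$ for large $l$. Consider the three independent events
\begin{gather*}
\big\{\Sigma^1_l\ge4r,\ \min_k(\Sigma_l^1-\Sigma^1_k)\ge-r\big\},\qquad\big\{\max_k|\Sigma^2_k|\le r,\ V^2\ge a_l^\beta/R\big\},\\
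\big\{\Sigma^3_l\le-4r,\ \max_k\Sigma^3_k\le r\big\}.
\end{gather*}
The second has probability at least $1/2$. The first is an intersection of two events which are increasing in the first coordinates of the steps, and the third is an intersection of two decreasing events. By Harris' inequality such events are positively correlated. So all three probabilities are bounded below for large $l$. Let $G$ be the intersection of the three events with
\[
\big\{\max_{j,k}|\Sigma_k^j|\le R'l^{1/\alpha},\ \max_jV^j\le(R'a_l)^\beta\big\}.
\]
We fix $R'\ge2$ so large that the probability of $G$ is still bounded below. This gives (1). Let $\Lambda$ be the set of points whose first coordinate has modulus at most $3R'l^{1/\alpha}$. Assumption (3) holds with $\gamma=1/2$, uniformly in large $l$, by the Kolmogorov--Rogozin inequality applied to the first coordinate of $S_{3l}$.

Let $w\in G$. Then $\mathcal D_w$ vanishes outside $\Lambda$, and $|\mathcal D_w|\le3R'a_l$. Along the whole path of $\iota w$, the first coordinate is at most $\max(r,\Sigma_l^1-2r)=\Sigma_l^1-2r$. Along the middle third of the path of $w$, it is at least $\Sigma^1_l-r$. So $N_{\iota w}$ vanishes at the sites of this middle third, and
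\[
\sum_y|\mathcal D_w(y)|^\beta\ge V^2\ge a_l^\beta/R .
\]

Now let $l$ be the largest integer with $3R'a_l|\theta|\le\pi/d$. It tends to infinity as $\theta\to0$. We have $\pi/(6R'd)\le a_l|\theta|<1$, so $l<\ell(\theta)$. Since $|\varphi(u)|\le e^{-c|u|^\beta}$ on $[-\pi/d,\pi/d]$, assumption (2) holds with some $\kappa>0$ independent of $\theta$. Lemma~\ref{blocks} gives
\[
\EE[\rho_n(\theta)]\le C(1+\kappa^2n/(3l))^{-q}\le C(1+n/\ell(\theta))^{-q}.\qedhere
\]
\end{proof}

\end{document}
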